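\documentclass[pre,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Monotone Pascal principle for trapping reactions with mobile species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the reaction $A+B\to B$ when both species move. The Pascal principle says that an immobile $A$ particle survives at least as well as a mobile one. We prove that it is the end point of a monotonicity law: at any finite time and in any dimension, the survival probability is a nonincreasing function of the diffusion coefficient $D_A$. This yields a complete comparison of mobilities. Passing from $(D_A,D_B)$ to $(D_A',D_B')$ gives a smaller or equal survival probability at every trap density if and only if $D_B'\ge D_B$ and $D_A'+D_B'\ge D_A+D_B$. We also show that damping any prescribed trajectory of $A$ can only help it to survive. In particular, the mean volume of a Wiener sausage with drift $\lambda f$ is nondecreasing in $\lambda\ge0$, for every path $f$. The inequalities hold on the lattice and in continuous space, and they persist when the activities of both species fluctuate with arbitrary time correlations.
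\end{abstract}

\maketitle

\section{Introduction}

The theory of diffusion-controlled reactions begins with Smoluchowski \cite{smo}, who described an encounter through the relative motion of two particles. In that description the diffusion coefficients enter only through their sum. The trapping reaction $A+B\to B$ shows the limits of this idea. All the traps $B$ see the same $A$ particle, so their relative motions are correlated, and the survival probability $\Psi(t;D_A,D_B)$ depends on $D_A$ and $D_B$ separately \cite{sza}.

Two extreme cases are classical. Among static traps of density $b$, survival is governed by rare voids \cite{bal,don}, and
\begin{equation}
-\ln\Psi(t;D_A,0)\propto b^{2/(d+2)}(D_At)^{d/(d+2)},\qquad t\to\infty .
\end{equation}
For a static $A$ one has exactly
\begin{equation}
\Psi(t;0,D_B)=\exp[-b\,S(D_Bt)], \label{target}
\end{equation}
where $S$ is the mean number of distinct sites visited by a trap, or the mean volume it sweeps.

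When both species move, no exact formula is known. For $D_B>0$ and $t\to\infty$ one has \cite{bra,bly,dgrs}
\begin{equation}
-\ln\Psi\sim
\begin{cases}
4b\sqrt{D_Bt/\pi}, & d=1,\\
4\pi bD_Bt/\ln t, & d=2,\\
\lambda_d(D_A,D_B)\,t, & d\ge3.
\end{cases} \label{asym}
\end{equation}
The upper bound on $\Psi$ behind the first two lines is the Pascal principle, $\Psi(t;D_A,D_B)\le\Psi(t;0,D_B)$. It was conjectured in Ref.~\cite{bly}, and it has a precursor in the theory of excitation transport \cite{burl}. Moreau, Oshanin, B\'enichou and Coppey \cite{mor1,mor2} proved it on the lattice. In Ref.~\cite{mor2} they obtained it at every finite time, for finitely or infinitely many traps, and for traps gated by a random telegraph process.

The principle has since been extended to continuous-time walks \cite{dgrs}, to certain walks with nonexponential waiting times \cite{cs}, and to some inhomogeneous trap fields \cite{jain}. In continuous space it was treated in low dimensions in Ref.~\cite{bmb}. Peres and Sousi \cite{ps} proved it for Brownian traps in all dimensions, and Drewitz, Sousi and Sun \cite{dss} gave a version for L\'evy traps.

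Two companion bounds are known, both based on Jensen's inequality. One is the Smoluchowski bound $\Psi(t;D_A,D_B)\ge\Psi(t;0,D_A+D_B)$ \cite{bo,bere}. The other is the anti-Pascal principle $\Psi(t;D_A,D_B)\le\Psi(t;D_A,0)$ \cite{yus}.

Each of these results compares the system with one in which a species is frozen. They do not say whether a slow $A$ particle survives better than a fast one. Jensen's inequality and a rescaling of time cannot decide this, since they only lead to systems in which $D_A/D_B$ has not increased.

Our purpose is to settle this question. We prove that $\Psi$ is nonincreasing in $D_A$ at every time, and we deduce that
\begin{equation}
\Psi(t;D_A',D_B')\le\Psi(t;D_A,D_B)\ \text{ for all } b
\iff
D_B'\ge D_B\ \text{ and }\ D_A'+D_B'\ge D_A+D_B. \label{main}
\end{equation}
The three bounds above are special cases. We also prove a monotonicity theorem for individual trajectories. It extends the inequality of Ref.~\cite{ps} for spherical traps from the comparison of a drift $f$ with $0$ to the comparison of $f$ with any damped version of $f$. To our knowledge both results are new. The exception is continuous motion on the line, where monotonicity in the amplitude follows from the convexity of the range of a path. Finally, we treat the two extensions proposed at the end of Ref.~\cite{mor2}: a fluctuating activity of $A$, and continuous space.

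Two ideas are borrowed. The first is to encode reflections by Ising spins, as in Wolff's algorithm \cite{wolff}, and to apply Griffiths' first inequality \cite{gri}. Cohen-Alloro and Peled \cite{cap} used such reflections to prove that densities are monotone in spin systems and random surfaces. The second is the greedy colouring of interval graphs \cite{gol}. When the traps are frozen, our theorem on trajectories reduces to a special case of the Kneser--Poulsen inequality of Bezdek and Nasz\'odi \cite{bn}.

Section II defines the model. Section III treats perfect trapping on the lattice and proves Eq.~(\ref{main}). Section IV deals with prescribed trajectories and continuous space, and Section V with imperfect trapping. Appendix A contains the passages to the limit. Appendix B treats point traps with arbitrary jumps, including P\'olya walks.

\section{Lattice model of the trapping reaction}

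Consider one $A$ particle and $N$ traps on the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L\ge3$ and $M=L^d$ sites. For $z\in\Lambda$, let $|z_i|$ be the distance from $z_i$ to $0$ along the cycle. We call a function $w\ge0$ \emph{bell-shaped} if
\begin{equation}
w(z)\le w(z')\quad\text{whenever}\quad |z_i|\ge|z_i'|\ \text{ for all } i .
\end{equation}
Such a function is even in each coordinate. The same definition is used on $\mathbb Z^d$ and $\mathbb R^d$.

We first observe the system at times $m=0,\dots,n$, and assume the following.

\textbf{\textit{(i)}} The initial positions are uniform. All initial positions and all steps are independent.

\textbf{\textit{(ii)}} The $m$th step of $A$ has a bell-shaped law $k_m$, and the $m$th step of trap $j$ has a bell-shaped law $h_{j,m}$.

\textbf{\textit{(iii)}} At time $m$, trap $j$ destroys $A$ with probability $\gamma_{j,m}(z)$, where $z$ is their separation and $\gamma_{j,m}\le1$ is bell-shaped. Given the positions, these attempts are independent.

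Perfect trapping by point traps corresponds to $\gamma_{j,m}(z)=\delta_{z,0}$. A walk which rests with probability $p_0$, and otherwise jumps to a uniformly chosen neighbour, satisfies \textit{(ii)} for $p_0\ge1/(2d+1)$.

In the \emph{continuous-time model}, $A$ jumps to each neighbouring site at rate $D_A$, and each trap does so at rate $D_B$. Its propagators are bell-shaped, and it is a limit of the discrete model (Appendix A).

\section{Perfect trapping on a lattice}

We keep the functions $\gamma_{j,m}$ general in this section, because this costs nothing and will be needed in Section V.

\subsection{Survival probability and thermodynamic limit}

Summing over the positions $x_m$ of $A$ and $y^j_m$ of the traps gives
\begin{equation}
\Psi=\frac1{M^{N+1}}\sum_{x,y}\ \prod_{m=1}^n k_m(x_m-x_{m-1})
\prod_{j=1}^N\Big\{\prod_{m=1}^n h_{j,m}(y^j_m-y^j_{m-1})\prod_{m=0}^n\big[1-\gamma_{j,m}(x_m-y^j_m)\big]\Big\}. \label{Z}
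\end{equation}

Suppose now that the traps are identical. For a trajectory $x$ of $A$, let $K[x]$ be the probability that a single trap destroys $A$, summed over all starting sites of that trap. If $X$ is the random trajectory of $A$, then
\begin{equation}
\Psi=\big\langle(1-K[X]/M)^N\big\rangle\ \longrightarrow\ \big\langle e^{-bK[X]}\big\rangle \label{thermo}
\end{equation}
as $L\to\infty$ with $N/M\to b$ (Appendix A). For perfect trapping, $K[x]$ is the mean number of distinct sites visited by the relative position of $A$ and one trap.

\subsection{A basic inequality}

Equation (\ref{Z}) is a partition function on a graph. Its edges are attractive within a species and repulsive between species. The following property of such graphs is all we need.

\medskip
\noindent\textbf{Lemma 1.} \emph{Take a finite graph whose vertices are divided into two classes, and attach a variable $x_p\in\Lambda$ to each vertex $p$. Give an edge $pq$ within a class a bell-shaped weight $w_{pq}(x_p-x_q)$. Give an edge between the classes the weight $1-\gamma_{pq}(x_p-x_q)$, with $\gamma_{pq}\le1$ bell-shaped. For distinct vertices $u,v$ of the same class, let $g(a'-a)$ be the product of all edge weights, summed over the configurations with $x_u=a$ and $x_v=a'$. Then $g$ is bell-shaped.}
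\medskip

\noindent\emph{Proof.} By translation invariance the sum depends only on $a'-a$. By reflection invariance $g$ is even in each coordinate. It remains to show that $g$ is monotone in one coordinate, say the first.

Let $\sigma$ be the reflection $z_1\mapsto1-z_1$, and let $H=\{z:1\le z_1\le\lceil L/2\rceil\}$. Then $H\cup\sigma H=\Lambda$. The two sets share only the fixed points of $\sigma$, which exist when $L$ is odd.

For $z,z'\in H$, the cyclic distance between the first coordinates of $z$ and $\sigma z'$ is
\[
\min(z_1+z_1'-1,\ L+1-z_1-z_1')\ \ge\ |z_1-z_1'| .
\]
Hence every bell-shaped $w$ satisfies
\begin{equation}
w(z-z')\ge w(z-\sigma z'),\qquad z,z'\in H. \label{refl}
\end{equation}

Describe $x_p$ by a point $\bar x_p\in H$ and a spin $s_p$, with $x_p=\bar x_p$ if $s_p=1$ and $x_p=\sigma\bar x_p$ if $s_p=-1$. When a summed variable is a fixed point of $\sigma$, give each of its two spin values the weight $1/2$.

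Fix all the $\bar x_p$. By Eq.~(\ref{refl}), an edge within a class has weight $\alpha_{pq}+\beta_{pq}s_ps_q$, and an edge between the classes has weight $\alpha_{pq}-\beta_{pq}s_ps_q$. In both cases $\alpha_{pq},\beta_{pq}\ge0$. Now reverse all the spins of one class. Every edge weight takes the first form, and $s_us_v$ is unchanged. We then have Griffiths' inequality
\begin{equation}
\sum_s s_us_v\prod_{pq}(\alpha_{pq}+\beta_{pq}s_ps_q)\ge0 . \label{grif}
\end{equation}
Indeed, the product expands into monomials with nonnegative coefficients, and each monomial in the spins has a nonnegative sum.

Set $\bar x_u=a$ and $\bar x_v=a'$, and sum Eq.~(\ref{grif}) over the other $\bar x_p$. Since $g(\sigma z'-\sigma z)=g(z'-z)$, the result is
\begin{equation}
2\,[\,g(a'-a)-g(a'-\sigma a)\,]\ge0,\qquad a,a'\in H .
\end{equation}
Choose $a_1=1$ and $a_1'=r+1$, where $0\le r\le L/2-1$. This gives $g(r,z_2,\dots,z_d)\ge g(r+1,z_2,\dots,z_d)$ for all $z_2,\dots,z_d$. \hfill$\square$

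\subsection{Monotone form of the Pascal principle}

Say that a probability law $k'$ is \emph{wider} than $k$ if $\sum_z g(z)k'(z)\le\sum_z g(z)k(z)$ for every bell-shaped $g$.

\medskip
\noindent\textbf{Theorem 1.} \emph{Under conditions (i)--(iii), replacing any step law of any particle by a wider bell-shaped law cannot increase $\Psi$. In the continuous-time model, $\Psi(t;D_A,D_B)$ is nonincreasing in $D_A$. This holds for all $t$, $d$, $L$ and $N$, and also in the thermodynamic limit.}
\medskip

\noindent\emph{Proof.} In Eq.~(\ref{Z}), put the positions of $A$ in one class and the positions of all the traps in the other. Remove the edge that carries the chosen step law $k$. Its two ends lie in the same class, so Lemma 1 gives
\begin{equation}
\Psi=M^{-N}\sum_z k(z)\,g(z),
\end{equation}
where $g$ is bell-shaped and does not depend on $k$. This proves the first assertion. Condition \textit{(ii)} still holds after the replacement, so the steps can be widened one after another.

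Next, if $k$ is bell-shaped and $q$ is any probability law, then the convolution $k*q$ is wider than $k$. Indeed, $g*k$ is bell-shaped (Appendix A), so
\[
\sum_z g(z)\,(k*q)(z)=\sum_z q(z)\,(g*k)(z)\le(g*k)(0)=\sum_z g(z)k(z).
\]
For $D_A'\ge D_A$, the propagator of rate $D_A'$ is the convolution of the propagators of rates $D_A$ and $D_A'-D_A$. The second assertion therefore holds for any finite set of observation times. It passes to the limits described in Appendix A. \hfill$\square$
\medskip

The theorem also covers the resting walk of Section II. Lowering $p_0$ makes its step law wider, so $\Psi$ is nondecreasing in $p_0$ on $[1/(2d+1),1]$. For several independent $A$ particles, the same proof applies to the probability that all of them survive: one puts all their positions in the first class.

\subsection{Complete comparison of the mobilities}

\noindent\textbf{Theorem 2.} \emph{Consider the continuous-time model at a time $t>0$. If}
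\begin{equation}
D_B'\ge D_B\qquad\text{and}\qquad D_A'+D_B'\ge D_A+D_B, \label{cone}
\end{equation}
\emph{then $\Psi(t;D_A',D_B')\le\Psi(t;D_A,D_B)$, both in a finite system and in the thermodynamic limit. Conversely, if this inequality holds on $\mathbb Z^d$ for all $b>0$, then Eq.~(\ref{cone}) holds.}
\medskip

\noindent\emph{Proof.} We first transfer mobility from $A$ to the traps, using the Jensen argument of Refs.~\cite{bo,yus}. Write a walk of rate $D+\delta$ as $X+\tilde X$, where $X$ and $\tilde X$ are independent and have rates $D$ and $\delta$. If $Y$ is a trap of rate $D_B$, then $Y-\tilde X$ is a walk of rate $D_B+\delta$. Hence
\[
\big\langle K_{D_B}[X+\tilde X]\big\rangle_{\tilde X}=K_{D_B+\delta}[X].
\]
Both expressions in Eq.~(\ref{thermo}) are convex in $K$, so
\begin{equation}
\Psi(t;D+\delta,D_B)\ge\Psi(t;D,D_B+\delta). \label{jensen}
\end{equation}
Assume Eq.~(\ref{cone}) and put $\delta=D_B'-D_B\ge0$. Then $D_A'+\delta\ge D_A$. Theorem 1 and Eq.~(\ref{jensen}) give
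\[
\Psi(t;D_A,D_B)\ge\Psi(t;D_A'+\delta,D_B)\ge\Psi(t;D_A',D_B').
\]

For the converse, note that the function $S$ in Eq.~(\ref{target}) is strictly increasing. At low density, dominated convergence gives
\begin{equation}
\lim_{b\to0}\frac{1-\Psi}{b}=\langle K[X]\rangle=S\big((D_A+D_B)t\big).
\end{equation}
This forces the second condition in Eq.~(\ref{cone}).

The particle $A$ makes no jump with probability $e^{-2dD_At}$. Together with Theorem 1, this gives
\[
e^{-2dD_At}\,e^{-bS(D_Bt)}\le\Psi\le e^{-bS(D_Bt)} .
\]
Therefore
\begin{equation}
\lim_{b\to\infty}\frac{-\ln\Psi}{b}=S(D_Bt), \label{dense}
\end{equation}
which forces the first condition. \hfill$\square$

\section{Prescribed trajectories and continuous space}

Lemma 1 averages over the motion of $A$. We now compare two fixed trajectories, by a different method. Call $x$ a \emph{damping} of $x'$ if, for all times $r,s$ and each coordinate $i$,
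\begin{equation}
x_i(s)-x_i(r)\ \text{ lies between }\ 0\ \text{ and }\ x_i'(s)-x_i'(r). \label{damp}
\end{equation}
A constant path is a damping of every path. Other examples are $\lambda x'$ with $0\le\lambda\le1$, and the path obtained by clipping each coordinate of $x'$ to a given interval.

\subsection{An inequality for intervals}

Let $\xi_1,\dots,\xi_n$ be independent steps on $\mathbb Z$ with bell-shaped laws $h_1,\dots,h_n$. Put $Y_0=0$ and $Y_m=\xi_1+\dots+\xi_m$.

An interval will mean a finite set of consecutive integers; its centre may be a half-integer. Fix a real threshold $\theta$. A \emph{marked interval} is an interval $J$ together with a mark $\epsilon\in\{0,1\}$. The mark $1$ is allowed only if the centre is $\ge\theta$, and the mark $0$ only if the centre is $\le\theta$. We write $J'=J+\epsilon$.

\medskip
\noindent\textbf{Lemma 2.} \emph{For any marked intervals $I_0,\dots,I_n$, some of which may be empty,}
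\begin{equation}
\Big\langle\Big|\bigcup_m(I_m-Y_m)\Big|\Big\rangle\le\Big\langle\Big|\bigcup_m(I_m'-Y_m)\Big|\Big\rangle . \label{oned}
\end{equation}

\noindent\emph{Proof.} Both cardinalities are at most $\sum_m|I_m|$. By symmetric truncation we may therefore assume that each $h_m$ has finite support. For a finite family $\mathcal U$ of marked intervals, let $U$ be the union of its members $J$, and let $U'$ be the union of the $J'$. We need three facts.

\emph{(a) Disjoint marked intervals remain disjoint after the shift.} If the left one of two disjoint intervals has mark $1$, then the centre of the right one exceeds $\theta$. So the right one has mark $1$ too.

\emph{(b) Any family can be replaced by a disjoint family with the same $U$ and with no larger $U'$.} If one member contains another, delete the smaller one. Otherwise, suppose that two members $J_1=[l_1,r_1]$ and $J_2=[l_2,r_2]$ overlap, with $l_1<l_2\le r_1<r_2$. Replace them by $J=[l_1,r_2]$, whose centre lies between theirs.

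If $J_1$ and $J_2$ have the same mark, that mark is allowed for $J$, and $J'=J_1'\cup J_2'$. If the marks differ, then $J_1$ has mark $0$ and $J_2$ has mark $1$. In that case $J_1'\cup J_2'=[l_1,r_2+1]$, which contains $J'$ whichever allowed mark we choose. Each operation removes one member, so the procedure terminates.

\emph{(c) If $\mathcal U$ is disjoint and $h$ is a bell-shaped law of finite support, there are disjoint families $\mathcal V_\omega$ of marked intervals, $\omega\in[0,1]$, such that}
\begin{equation}
h*1_U=\int_0^1 1_{V_\omega}\,d\omega,\qquad h*1_{U'}=\int_0^1 1_{V'_\omega}\,d\omega . \label{pack}
\end{equation}

To see this, take $J=[l,r]\in\mathcal U$. The function $h*1_J$ is symmetric about the centre of $J$. Its increment from $y$ to $y+1$ is $h(y+1-l)-h(y-r)$, which is $\le0$ to the right of the centre. Thus $h*1_J$ is a finite positive combination of indicators of intervals concentric with $J$. Give these intervals the mark of $J$.

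Collecting them over all $J$, we get marked intervals $W$ with weights $\alpha_W>0$ such that
\begin{equation}
\sum_W\alpha_W1_W=h*1_U\le1,\qquad \sum_W\alpha_W1_{W'}=h*1_{U'} . \label{load}
\end{equation}
The second equality uses (a).

Go through the intervals $W$ in order of their left ends. Assign to each a set $E_W\subset[0,1]$ of measure $\alpha_W$, disjoint from the sets already assigned to intervals that meet $W$. This is always possible. All those earlier intervals contain the left end of $W$, so by Eq.~(\ref{load}) their total weight is at most $1-\alpha_W$.

The family $\mathcal V_\omega=\{W:\omega\in E_W\}$ is then disjoint, and by (a) so is the shifted family. Equation (\ref{pack}) now follows from Eq.~(\ref{load}).

\emph{Induction.} Let $C_m=\bigcup_{r<m}(I_r-Y_r)$ and $C_m'=\bigcup_{r<m}(I_r'-Y_r)$, and define
\[
\Phi_m(\mathcal U)=\langle|C_m\cup(U-Y_m)|\rangle,\qquad
\Phi_m'(\mathcal U)=\langle|C_m'\cup(U'-Y_m)|\rangle .
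\]
We show that $\Phi_m(\mathcal U)\le\Phi_m'(\mathcal U)$ for every family $\mathcal U$. By (b), it suffices at each stage to treat disjoint families. For $m=0$ the claim follows from (a).

For $m\ge1$, the set $C_m$ does not depend on $\xi_m$. Averaging over $\xi_m$ and then using (c) with $h=h_m$, we find
\begin{equation}
\Phi_m(\mathcal U)=\Big\langle|C_m|+\sum_{y\notin C_m}(h_m*1_U)(y+Y_{m-1})\Big\rangle
=\int_0^1\Phi_{m-1}\big(\mathcal V_\omega\cup\{I_{m-1}\}\big)\,d\omega .
\end{equation}
By Eq.~(\ref{pack}), the same identity holds for $\Phi'$ with the same families $\mathcal V_\omega$. The induction hypothesis applies under the integral, which proves the claim. Equation (\ref{oned}) is the case $m=n$, $\mathcal U=\{I_n\}$. \hfill$\square$

\subsection{Pascal principle for damped trajectories}

We now work on $\mathbb Z^d$ or $\mathbb R^d$, with identical traps distributed as a Poisson field. The survival probability along $x$ is $e^{-bK[x]}$. On $\mathbb R^d$, the sum over starting points in $K$ becomes an integral.

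\medskip
\noindent\textbf{Theorem 3.} \emph{Let the trap steps be independent, with bell-shaped laws on $\mathbb Z^d$ or bell-shaped densities on $\mathbb R^d$. Let the reaction probabilities $\gamma_m$ be bell-shaped with bounded support. If $x$ is a damping of $x'$, then $K[x]\le K[x']$.}
\medskip

\noindent\emph{Proof.} Let $u_0,\dots,u_n$ be independent and uniform on $[0,1]$, and put $G_m=\{z:\gamma_m(z)>u_m\}$. If $Y_m$ is the displacement of a trap, then
\begin{equation}
K[x]=\Big\langle\Big|\bigcup_m(x_m+G_m-Y_m)\Big|\Big\rangle ,
\end{equation}
where $|\cdot|$ is cardinality or volume.

We can pass from $x$ to $x'$ one coordinate at a time, so assume that only the first coordinate changes. Condition on the $u_m$ and on the other coordinates of the steps. The first coordinates of the steps are still independent and bell-shaped. Moreover, each $G_m$ meets every line parallel to the first axis in a centred interval, possibly empty.

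Summing or integrating over such lines reduces the problem to $d=1$. There we have intervals with centres $c_m$, which are to be moved to $c_m+\delta_m$. By Eq.~(\ref{damp}),
\begin{equation}
\delta_m>\delta_r\ \Longrightarrow\ c_m\ge c_r . \label{como}
\end{equation}
A common translation changes nothing, so assume $\min_m\delta_m=0$.

On $\mathbb Z$, make the move in stages $\ell=1,\dots,\max_m\delta_m$. Before stage $\ell$ the centres are $c_m+\min(\delta_m,\ell-1)$. At that stage, the intervals with $\delta_m\ge\ell$ advance by one site. By Eq.~(\ref{como}), their centres are at least as large as all the other centres. A threshold $\theta$ therefore exists, and Lemma 2 applies at every stage.

On $\mathbb R$, use a grid of mesh $\eta$. Round $c_m$ and $\delta_m$ down to the grid, which preserves Eq.~(\ref{como}). Round each step to the nearest grid point, which gives a bell-shaped law. Replace each interval by one consisting of an odd number of grid cells around its rounded centre, with length within $2\eta$ of the original.

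The lattice result applies to this system. Every end point has moved by $O(n\eta)$, so the length of each union has changed by $O(n^2\eta)$. Letting $\eta\to0$ completes the proof. \hfill$\square$

\subsection{Brownian traps}

Let each trap perform a Brownian motion $Y$ with generator $D_B\Delta$, and let it destroy $A$ at distance less than $R$. For a right-continuous path $f$ with left limits, $K[f]$ is the mean volume of a Wiener sausage with drift:
\begin{equation}
K[f]=\Big\langle\Big|\bigcup_{0\le s\le t}\mathcal B\big(f(s)-Y(s),R\big)\Big|\Big\rangle ,
\end{equation}
where $\mathcal B$ denotes an open ball.

\medskip
\noindent\textbf{Theorem 4.} \emph{In any dimension and at any time, $K[f]\le K[f']$ whenever $f$ is a damping of $f'$. In particular, $K[\lambda f]$ is nondecreasing in $\lambda\ge0$. If $A$ is Brownian with generator $D_A\Delta$, then $\Psi$ is nonincreasing in $D_A$, and the equivalence (\ref{main}) holds for every $t>0$.}
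\medskip

\noindent\emph{Proof.} Gaussian densities and indicators of centred balls are bell-shaped. Theorem 3 therefore applies to the union over the times $jt2^{-n}$, $0\le j\le2^n$. (If $D_B=0$, its proof applies with all steps equal to zero.) The balls are open and the paths are right-continuous, so these unions increase to the whole sausage. Monotone convergence proves the first assertion.

Write the path of $A$ as $\sqrt{D_A}\,X$, with $X$ a fixed Brownian motion. Then $e^{-bK[\sqrt{D_A}X]}$ is nonincreasing in $D_A$ for each realization of $X$, and so is its mean.

The proof of Theorem 2 now carries over, with $S=S_R$ the mean volume of the sausage without drift. Only the lower bound leading to Eq.~(\ref{dense}) needs a change. With a positive probability independent of $b$, the particle $A$ stays within distance $\varepsilon R$ of its starting point. On this event, Brownian scaling gives
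\[
K\le S_{(1+\varepsilon)R}(D_Bt)\le(1+\varepsilon)^dS_R(D_Bt).
\]
Let $b\to\infty$ and then $\varepsilon\to0$. \hfill$\square$
\medskip

The comparison of $\lambda=0$ with $\lambda=1$ is the inequality of Peres and Sousi \cite{ps} for balls. Since Theorem 4 holds path by path, survival is monotone in the amplitude of any motion of $A$ that is independent of the traps. Fractional Brownian motions and L\'evy flights are examples.

Also, $K$ is invariant under orthogonal transformations of $f$. By the singular value decomposition, $K[Tf]\le K[f]$ for every linear map $T$ of norm at most one.

\section{Imperfect trapping}

\subsection{Fluctuating activity of both species}

Attach a gate $\zeta_A(s)$ to $A$ and a gate $\zeta_j(s)$ to each trap. The gates are measurable random processes, independent of each other and of the motions. The trap gates share a common law. We assume neither stationarity nor the Markov property.

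While trap $j$ is in contact with $A$, the reaction proceeds at the rate
\[
a_j(s)=a\big(\zeta_A(s),\zeta_j(s)\big)\in[0,\infty].
\]
Contact means that the separation lies in $G$, where $G=\{0\}$ on the lattice and $G=\mathcal B(0,R)$ in continuous space. Given the gates and the paths, $A$ survives with probability
\begin{equation}
\exp\Big[-\sum_j\int_0^t a_j(s)\,1_G\big(X(s)-Y^j(s)\big)\,ds\Big]. \label{gate}
\end{equation}

\noindent\textbf{Theorem 5.} \emph{In this model, on the lattice or in continuous space, Eq.~(\ref{cone}) implies $\Psi(t;D_A',D_B')\le\Psi(t;D_A,D_B)$. On $\mathbb Z^d$ and $\mathbb R^d$, damping a prescribed trajectory cannot lower its survival probability.}
\medskip

\noindent\emph{Proof.} First take $a$ bounded, and condition on all the gates. Divide $[0,t]$ at the times $t_m=mt2^{-n}$, and evaluate the positions in Eq.~(\ref{gate}) at the right end of each piece. This gives the discrete model with $\gamma_{j,0}=0$ and
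\[
\gamma_{j,m}(z)=\Big(1-\exp\Big[-\int_{t_{m-1}}^{t_m}a_j(s)\,ds\Big]\Big)1_G(z).
\]
These functions are bell-shaped. Theorem 1 applies to the whole lattice system, and Theorem 3 applies to the contribution of each single trap to $K$. The resulting inequalities survive the average over the gates.

As $n\to\infty$, the discretized integrals converge by right-continuity. In $\mathbb R^d$ we use in addition that, for almost every starting point of a trap, the separation lies on the boundary of $G$ only for a null set of times. Each trap's contribution to $K$ is dominated by its value for perfect trapping, so the inequalities pass to the limit. Unbounded rates follow by truncating $a$ and using monotone convergence.

This proves the monotonicity in $D_A$ and under damping. Finally, given $\zeta_A$ alone, the traps are independent and identically distributed. Equations (\ref{thermo}) and (\ref{jensen}) thus hold conditionally on $\zeta_A$, and the first half of the proof of Theorem 2 applies. \hfill$\square$

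\subsection{Long-time kinetics}

Theorem 2 also limits how much harm extra mobility can do. Return to perfect trapping, with $D_B>0$ and $D_A'\ge D_A$, and put $c=(D_A'+D_B)/(D_A+D_B)$. A rescaling of time gives $\Psi(ct;D_A,D_B)=\Psi(t;cD_A,cD_B)$. Two applications of Theorem 2, or of Theorem 4 in continuous space, then yield
\begin{equation}
\Psi(ct;D_A,D_B)\le\Psi(t;D_A',D_B)\le\Psi(t;D_A,D_B)\qquad\text{for all } t. \label{sandwich}
\end{equation}
Thus speeding up $A$ is at worst equivalent to running the original system longer by the factor $c$.

For $d\ge3$, it follows that the constant $\lambda_d$ in Eq.~(\ref{asym}) is nondecreasing in $D_A$, while $\lambda_d/(D_A+D_B)$ is nonincreasing in $D_A$. For $d\le2$, the leading term in Eq.~(\ref{asym}) does not involve $D_A$ at all, but Eq.~(\ref{sandwich}) still orders the survival curves at every time.

\section{Conclusion}

The Pascal principle belongs to a family of inequalities in which every reduction of the motion of $A$ is favourable to it. For diffusing species, Eq.~(\ref{cone}) lists exactly those changes of mobility that cannot improve survival at any density. For prescribed motions, survival is monotone under damping. Both monotonicity statements hold at finite times, in all dimensions, and for arbitrary independent gating of the two species.

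Theorems 1 and 3 use bell-shaped step laws, and we do not know how far this condition can be relaxed. Appendix B removes it for point traps and prescribed trajectories. We have not settled the conjecture of Ref.~\cite{cs} on general symmetric walks with inserted jumps. The value of $\lambda_d$ for $d\ge3$ also remains unknown.

\appendix

\section{Properties of the walks and passages to the limit}

\textbf{Convolutions.} Apply Lemma 1 to a path of three vertices in the same class. It shows that the convolution of two bell-shaped functions on $\Lambda$ is bell-shaped.

The propagator of rate $D$ over a time $s$ is the limit, as $n\to\infty$, of the $n$-fold convolution of the resting walk with $1-p_0=2dDs/n$. It is therefore bell-shaped on $\Lambda$. Letting $L\to\infty$ gives the same property on $\mathbb Z^d$.

\textbf{Continuous time.} The lattice paths are piecewise constant and right-continuous. Any encounter during $[0,t]$ is therefore detected at one of the times $mt2^{-n}$ once $n$ is large. So the survival probabilities for these observation times decrease to $\Psi(t;D_A,D_B)$.

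\textbf{Infinite lattice.} Fix a trajectory $x$ of $A$ and a trap displacement $Y$ on $\mathbb Z^d$, and project both onto $\Lambda$. Once $L$ exceeds the diameter of the range of $x-Y$, the sum over starting sites is the same on $\Lambda$ as on $\mathbb Z^d$. For every $L$, that sum is at most the number of sites in this range, which has finite mean.

Hence $K[x]$ converges as $L\to\infty$, and bounded convergence gives Eq.~(\ref{thermo}). The same argument covers the discrete model when the step laws and the $\gamma_m$ have finite support.

\section{Point traps with arbitrary jumps and P\'olya walks}

For point traps, the first-passage identity of Ref.~\cite{mor2} can be paired with a last-passage identity. This gives a comparison that needs no symmetry of the steps.

Let a trap make independent steps with arbitrary laws on $\Lambda$ or $\mathbb Z^d$, and let $p_{rm}$ be the law of its displacement between times $r$ and $m$. Suppose that an encounter is fatal exactly at the times of a set $T\subset\{0,\dots,n\}$. We claim that
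\begin{equation}
p_{rm}(x_m'-x_r')\le p_{rm}(x_m-x_r)\ \text{ for all } r<m
\quad\Longrightarrow\quad K[x]\le K[x'] . \label{point}
\end{equation}

All time indices below run over $T$. Let $\mu_r$ be the probability that the first fatal encounter with $x'$ occurs at time $r$, summed over the starting sites. Let $\nu_m$ be the probability that a trap located at $x_m$ at time $m$ has no later fatal encounter with $x$.

The uniform measure is stationary, so $K[x']=\sum_r\mu_r$ and $K[x]=\sum_m\nu_m$. Decomposing according to the first encounter with $x'$ and the last encounter with $x$ gives
\[
\sum_{r\le m}\mu_r\,p_{rm}(x_m'-x_r')=1,\qquad \sum_{m\ge r}p_{rm}(x_m-x_r)\,\nu_m=1 .
\]
Therefore
\[
K[x]=\sum_{r\le m}\mu_r\,p_{rm}(x_m'-x_r')\,\nu_m\le\sum_{r\le m}\mu_r\,p_{rm}(x_m-x_r)\,\nu_m=K[x'],
\]
which proves Eq.~(\ref{point}). Independent gates on either species only make $T$ random, and we may average over it.

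For constant $x$, the hypothesis of Eq.~(\ref{point}) holds whenever the propagator is maximal at the origin. This recovers the Pascal principle of Ref.~\cite{mor2} for any gating, and without assuming that the return probabilities decrease.

For the P\'olya walk on $\mathbb Z^d$, Ref.~\cite{mor2} showed that a particle oscillating between two neighbouring sites outlives a static one at long times. Equation (\ref{point}) shows that this strategy is exactly optimal. Indeed, the $n$-step propagator satisfies $p_n(y)\le p_n(0)$ for even $n$, by the Cauchy--Schwarz inequality. For odd $n$ it satisfies $p_n(y)\le p_n(e_1)$, as proved in Section 4 of Ref.~\cite{cs}. So the path alternating between $0$ and $e_1$ maximizes the survival probability among all trajectories, at every time.

\end{document}
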